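# Black-Hole Semantics is Forced by Symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** There is exactly one distributive law $\mathbf D(X+1)\to \mathbf D(X)+1$: the black-hole law, which fails whenever failure has positive probability. We give a short proof of this no-go theorem of Di Lavore, Román, and Széles. We mix a subdistribution with a copy of itself in which failure is an ordinary outcome, and we swap the two copies. The proof uses a single instance of multiplicativity, and it applies unchanged to weak distributive laws and to the Giry monad.

## 1 Introduction

A probabilistic program that may fail denotes a distribution over results and failure: an element of $\mathbf{DM}X$, where $\mathbf D$ is the distribution monad and $\mathbf M$ is the maybe monad. A normalized semantics asks instead for either a distribution over results or a failure: an element of $\mathbf{MD}X$. To compose these associatively, and compatibly with both monads, we need a distributive law $\mathbf{DM}\to\mathbf{MD}$ [Bec69].

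Di Lavore, Román, and Széles [DRS25] show that only one such law exists, and that it is not normalization. We explain their result by a symmetry, which is already visible in a small example.

### 1.1 Example—Catching a failure

Take a program that returns $x$ with probability $\frac13$ and otherwise fails ($\bot$). Take also a copy of it that returns $x'$ in place of $x$ and *catches* the failure, returning an ordinary value $\bot'$. Toss a fair coin to decide which one runs. *Are $x$ and $x'$ equally likely?*

We may *(i)* toss the coin, *(ii)* flatten, and *(n)* normalize.

$$
\begin{aligned}
&(i) && \tfrac12\Big|\tfrac13|x\rangle+\tfrac23|\bot\rangle\Big\rangle+\tfrac12\Big|\tfrac13|x'\rangle+\tfrac23|\bot'\rangle\Big\rangle\\
&(ii) && \tfrac16|x\rangle+\tfrac13|\bot\rangle+\tfrac16|x'\rangle+\tfrac13|\bot'\rangle\\
&(n) && \tfrac14|x\rangle+\tfrac14|x'\rangle+\tfrac12|\bot'\rangle.
\end{aligned}
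$$

Line *(ii)* is symmetric in $x$ and $x'$, so any natural operation applied to it must give a symmetric answer. If we instead normalize each branch of *(i)* before flattening, the first branch becomes $|x\rangle$ while the second, which never fails, stays as it is. We obtain

$$
\tfrac12|x\rangle+\tfrac16|x'\rangle+\tfrac13|\bot'\rangle,
$$

and the symmetry is lost.

### 1.2 Only black holes are symmetric

The example depends neither on the program nor on normalization. Any rule that recovers from a possible failure must move the failure's mass onto the results. It cannot do the same in the copy, where there is no failure. The only way to keep the symmetry is never to recover.

**Theorem** (No-go result, Theorem 2.4). *The distribution monad distributes over the maybe monad in exactly one way, $\mathbf{DM}\to\mathbf{MD}$: by black-hole semantics.*

### 1.3 Related work

*The no-go theorem* is stated and proved in [DRS25, §2.3], in two stages. The first stage treats $\rho|x\rangle+(1-\rho)|\bot\rangle$ by decomposing an auxiliary subdistribution in two ways, with weights $1/(1+\rho)$ and $\rho/(1+\rho)$. The second rescales an arbitrary subdistribution to reduce it to that case. Their auxiliary subdistribution gives two outcomes the same probability, and we owe this idea to them.

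*One-point extensions* of convex algebras give an earlier form of the result, as [DRS25] points out. Sokolova and Woracek classify the extensions of free convex algebras and prove that only the black-hole extension is functorial [SW18, Theorem 5.3]. That extension already appears in [Fri09, Example 6.1]. Bonchi, Sokolova, and Vignudelli give a related calculation: making failure neutral for every convex combination identifies all non-trivial weights [BSV22]. In the continuous case, black-hole composition is that of the partial kernels studied by Shah Mohammed [Sha25].

*Renaming outcomes* and invoking naturality is a standard way to constrain a distributive law. It underlies Plotkin's counterexample for probability and non-determinism [VW06] and its generalizations by Zwart and Marsden [ZM22].

### 1.4 Contributions

We give a new proof of the no-go theorem (Theorem 2.4). Its new ingredient is the copy that catches the failure. This copy makes the mixture symmetric by construction, so we treat all subdistributions at once, with no one-point case, no weights to solve for, and no rescaling. One instance of multiplicativity replaces the three used in [DRS25]. The proof relies only on the definitions.

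The same argument gives uniqueness under weaker axioms (Corollary 3.1) and for the Giry monad (Theorem 3.2).

### 1.5 Synopsis

Section 2 recalls distributive laws, checks that black-hole semantics is one, and proves that it is the only one. Section 3 applies the proof to other settings.

## 2 Distributive Laws

We fix notation, and then prove existence (Proposition 2.3) and uniqueness (Theorem 2.4).

The *maybe monad* is $\mathbf MX=X+\{\bot\}$. Its unit is the inclusion, and its multiplication merges the two failures of $\mathbf{MM}X$. The *distribution monad* assigns to $X$ the set $\mathbf DX$ of finitely supported probability distributions, written $d=\sum_x d(x)|x\rangle$. It acts on functions by pushforward. Its unit is $x\mapsto|x\rangle$, and its multiplication sends $\sum_i\lambda_i|d_i\rangle$ to the pointwise combination $\sum_i\lambda_i d_i$.

For $X\subseteq Y$, we regard distributions on $X$ as distributions on $Y$. A *subdistribution* is an element $d\in\mathbf{DM}X$. It is *total* when $d(\bot)=0$, that is, when it belongs to $\mathbf DX$.

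**Definition 2.1** (Distributive law [Bec69]). A *distributive law* of $\mathbf D$ over $\mathbf M$ is a natural transformation $\psi_X\colon\mathbf{DM}X\to\mathbf{MD}X$ satisfying four axioms.

- ① $\mathbf D$-multiplicativity: $\psi_X\circ\mu^{\mathbf D}_{\mathbf MX}=\mathbf M\mu^{\mathbf D}_X\circ\psi_{\mathbf DX}\circ\mathbf D\psi_X$.
- ② $\mathbf D$-unitality: $\psi_X\circ\eta^{\mathbf D}_{\mathbf MX}=\mathbf M\eta^{\mathbf D}_X$.
- ③ $\mathbf M$-multiplicativity: $\psi_X\circ\mathbf D\mu^{\mathbf M}_X=\mu^{\mathbf M}_{\mathbf DX}\circ\mathbf M\psi_X\circ\psi_{\mathbf MX}$.
- ④ $\mathbf M$-unitality: $\psi_X\circ\mathbf D\eta^{\mathbf M}_X=\eta^{\mathbf M}_{\mathbf DX}$.

In our notation, ④ says that $\psi_X(d)=d$ for every total $d$.

### 2.1 Example—Black-hole semantics

The following law is well known. We include its verification to keep the text self-contained.

**Definition 2.2** (Black-hole semantics). Define $\beta_X\colon\mathbf{DM}X\to\mathbf{MD}X$ by $\beta_X(d)=d$ if $d$ is total, and $\beta_X(d)=\bot$ otherwise.

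**Proposition 2.3.** *Black-hole semantics is a distributive law.*

*Proof.* Pushing forward along $\mathbf Mf$ preserves the mass of $\bot$ and acts as $\mathbf Df$ on total subdistributions, so $\beta$ is natural. Axioms ② and ④ hold by definition.

For ①, take $\Phi\in\mathbf{DDM}X$. If every subdistribution in its support is total, both sides return $\mu^{\mathbf D}(\Phi)$. Otherwise, both $\mu^{\mathbf D}(\Phi)$ and $\mathbf D\beta(\Phi)$ give positive mass to $\bot$, and both sides return $\bot$.

For ③, take $d\in\mathbf{DMM}X$. If neither failure has positive mass, both sides return $d$. Otherwise, the left side returns $\bot$. So does the right side: its first application of $\beta$ fails if the outer failure has positive mass, and its second application fails if only the inner one does. ∎

### 2.2 Uniqueness

**Theorem 2.4** (No-go result). *The distribution monad distributes over the maybe monad in exactly one way, $\mathbf{DM}\to\mathbf{MD}$: by black-hole semantics.*

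*Proof.* Existence is Proposition 2.3. Any law $\psi$ fixes total subdistributions, by ④. It remains to show that, if $\psi_X(d)=p\neq\bot$, then $d$ is total.

Let $Y=X+X'+\{\bot'\}$, where $X'$ is a copy of $X$ and $\bot'$ is an ordinary element of $Y$. Let $d'=\sum_{z\in\mathbf MX}d(z)|z'\rangle\in\mathbf DY$ be the primed copy of $d$, and let $e=\frac12d+\frac12d'\in\mathbf{DM}Y$. We use *(i)* axiom ① on $\frac12|d\rangle+\frac12|d'\rangle$; *(ii)* naturality along $X\subseteq Y$ for $d$, and ④ for $d'$; and *(iii)* axiom ④ at $\mathbf DY$.

$$
\begin{aligned}
\psi_Y(e)
&\overset{(i)}{=}\mathbf M\mu^{\mathbf D}\Big(\psi_{\mathbf DY}\big(\tfrac12|\psi_Y(d)\rangle+\tfrac12|\psi_Y(d')\rangle\big)\Big)\\
&\overset{(ii)}{=}\mathbf M\mu^{\mathbf D}\Big(\psi_{\mathbf DY}\big(\tfrac12|p\rangle+\tfrac12|d'\rangle\big)\Big)
\overset{(iii)}{=}\tfrac12p+\tfrac12d'.
\end{aligned}
$$

The permutation of $Y$ that swaps each $x\in X$ with $x'$ leaves $e$ unchanged. By naturality, it leaves $\frac12p+\frac12d'$ unchanged. This distribution gives mass $\frac12$ to $X$ and mass $\frac12d(X)$ to $X'$, so $d(X)=1$. ∎

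### 2.3 Counterexample—Normalized semantics

*Normalization* sends $d$ to $\sum_{x\in X}\frac{d(x)}{d(X)}|x\rangle$ when $d(X)>0$, and to $\bot$ otherwise.

**Corollary 2.5** ([DRS25]). *Normalization is not a distributive law.*

*Proof.* It sends $\frac13|x\rangle+\frac23|\bot\rangle$ to $|x\rangle$, whereas $\beta$ sends it to $\bot$. ∎

## 3 Reusing the Symmetry

The uniqueness proof needs only some of the axioms, and it never uses finiteness of supports. This section records the consequences.

### 3.1 Weak distributive laws

A *weak distributive law* of $\mathbf D$ over $\mathbf M$ is a natural transformation that satisfies ①, ③, and ④ [Gar20]. Dropping ② in this way produces no new laws.

**Corollary 3.1.** *A family of functions $\psi_X\colon\mathbf{DM}X\to\mathbf{MD}X$ that is natural along injections and satisfies ① and ④ equals $\beta$. In particular, $\beta$ is the only weak distributive law of $\mathbf D$ over $\mathbf M$.*

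*Proof.* The uniqueness argument of Theorem 2.4 uses only ①, ④, and naturality along one inclusion and one permutation. ∎

### 3.2 Example—Continuous semantics

The *Giry monad* [Gir82] assigns to a measurable space $X$ the space $\mathcal DX$ of probability measures on it, with the σ-algebra generated by the evaluations $d\mapsto d(A)$. Its unit is the Dirac measure, and its multiplication is $\mu(\Phi)(A)=\int\nu(A)\,\Phi(\mathrm d\nu)$. Coproducts give a maybe monad, $\mathcal MX=X+\{\bot\}$. Both monads restrict to standard Borel spaces, and Definitions 2.1 and 2.2 carry over.

**Theorem 3.2.** *On measurable spaces, and on standard Borel spaces, $\beta$ is the only distributive law $\mathcal{DM}\to\mathcal{MD}$.*

*Proof.* The total measures form a measurable set $T\subseteq\mathcal{DM}X$, and restriction $T\to\mathcal DX$ is measurable, because evaluations are measurable. Thus $\beta$ is measurable. Naturality, ②, ③, and ④ hold as in Proposition 2.3. For ①, the integral $\int\nu(\{\bot\})\,\Phi(\mathrm d\nu)$ vanishes exactly when $\Phi(T)=1$. In that case both sides are $A\mapsto\int_T\nu(A)\,\Phi(\mathrm d\nu)$, and otherwise both are $\bot$.

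For uniqueness, repeat the proof of Theorem 2.4. Take $Y$ to be the coproduct $X+\mathcal MX$, take $d'$ to be the pushforward of $d$ along the second inclusion, and read kets as Dirac measures. The inclusion $X\subseteq Y$, the swap, and the subsets $X$ and $X'$ are all measurable, so every step applies. ∎

### 3.3 Example—Boolean semantics

**Remark 3.3.** For the monad of non-empty finite subsets, deleting $\bot$ and failing only if nothing remains is a second distributive law, called *post-selection* in [DRS25]. Our proof locates the difference. With unions in place of mixtures, the swap fixes $d\cup d'$, hence $p\cup d'$, and this forces $p=d\setminus\{\bot\}$. In both settings, then, symmetry forces $p$ to be the restriction of $d$ to $X$. A non-empty set can lose $\bot$ and remain non-empty, but a distribution cannot lose positive mass and remain a distribution.

## 4 Conclusions

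A distributive law must leave a program that never fails untouched, must respect a fair coin toss between two programs it does not send to failure, and must commute with renaming. Applied to a program and its copy with the failure caught, these three requirements leave only black-hole semantics. The obstruction to associative normalization is therefore a single symmetry, and it is the same in discrete and in continuous probability.
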